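\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\g}{\mathfrak g}
\newcommand{\pp}{\mathfrak p}
\newcommand{\kk}{\mathfrak k}
\newcommand{\z}{\mathfrak z}
\newcommand{\ku}{\mathfrak u}
\newcommand{\kv}{\mathfrak v}
\newcommand{\ks}{\mathfrak s}
\newcommand{\kt}{\mathfrak t}
\newcommand{\kn}{\mathfrak n}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

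\begin{document}

\title{Twisted orbital integrals and the compact form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Bismut and Liu for the semisimple twisted orbital integrals of the heat kernel on a symmetric space. Only finite-dimensional integrals are used. In the elliptic case, each side of the formula is a real analytic Laplace integral with a single critical point, so it is determined by its small-time expansion. The two expansions are compared on the compact form of the group. The general case follows by parabolic descent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to prove by classical methods the explicit formula for semisimple twisted orbital integrals of heat kernels. This formula is due to Liu \cite{Liu}, and to Bismut \cite[Theorem 6.1.1]{Bis} when there is no twist. Both proofs rest on the hypoelliptic Laplacian. The proof given here uses neither that operator nor Harish-Chandra's Plancherel and limit formulas. It covers every connected reductive group, every coefficient bundle and every semisimple element, regular or not, and the twist may have infinite order.

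We first describe the setting and the result.

\subsection{The symmetric space and its Laplacian}

Consider a connected real reductive group $G$ in the sense of \cite[\S 7.2]{Kna}, with Cartan involution $\theta$, maximal compact subgroup $K$ and Cartan decomposition $\g=\pp\oplus\kk$. Fix a symmetric bilinear form $B$ on $\g$, invariant under $G$ and $\theta$, positive definite on $\pp$ and negative definite on $\kk$. Norms and Lebesgue measures on subspaces of $\g$ come from $-B(\cdot,\theta\cdot)$. The space $X=G/K$, with base point $x_0$, is a Hadamard manifold.

A finite-dimensional unitary representation $(E,\rho)$ of $K$ defines a bundle $F=G\times_KE$. On its sections we have the operator
\begin{equation}\label{eq:L}
\cL^X=\tfrac12C^{\g,X}+\tfrac18B^*(\kappa^\g,\kappa^\g),
\end{equation}
where $C^{\g,X}$ is the action of the Casimir element and $\kappa^\g=B([\cdot,\cdot],\cdot)$.

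\subsection{Twisted orbital integrals}

Let $\sigma$ be an automorphism of $G$ which commutes with $\theta$ and preserves $B$. Let $K^\sigma$ be the semidirect product of $K$ with the closure of the group generated by $\sigma$, and assume that $\rho$ is a unitary representation of $K^\sigma$. As in \cite{Liu}, a semisimple element $\gamma\sigma$ is taken in the normal form
\begin{equation}\label{eq:gamma}
\gamma=e^ak^{-1},\qquad a\in\pp,\quad k\in K,\quad \Ad(k)a=\sigma a.
\end{equation}
It is elliptic if $a=0$. The twisted centralizer $\{g\in G: g\gamma\sigma(g)^{-1}=\gamma\}$ has Lie algebra $\z_\sigma=\pp_\sigma\oplus\kk_\sigma$. Put $p=\dim\pp_\sigma$ and $q=\dim\kk_\sigma$. The twisted orbital integral $\Tr^{[\gamma\sigma]}$ integrates the trace of a kernel over the twisted conjugacy class of $\gamma$. Its normalization, and the explicit function $J_{\gamma\sigma}$ on $\kk_\sigma$, are recalled in Section \ref{s:orb}.

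\subsection{Statement of the main result}

Let $A\in\End(E)$ be self-adjoint and commute with $K^\sigma$. The following is the main theorem of \cite{Liu}, in the general form stated in Subsection 4.2 there.

\begin{theorem}\label{thm:intro}
For every $t>0$,
\begin{multline*}
\Tr^{[\gamma\sigma]}\big[e^{-t(\cL^X+A)}\big]=\frac{e^{-|a|^2/2t}}{(2\pi t)^{p/2}}\\
\cdot\int_{\kk_\sigma}J_{\gamma\sigma}(Y_0)\Tr^E\big[\rho(k^{-1}\sigma)e^{-i\rho(Y_0)-tA}\big]e^{-|Y_0|^2/2t}\frac{dY_0}{(2\pi t)^{q/2}}.
\end{multline*}
\end{theorem}

\subsection{The method}

Parabolic descent reduces the theorem to the case $a=0$. Three observations then finish the proof.

First, the heat kernel of $X$ is an integral over $\kk$ of the elementary heat kernel of the symmetric space of the complexified group. The orbital integral thus takes the form $\int e^{-\Phi/2t}\Psi$ over a Euclidean space, with $\Phi$ and $\Psi$ real analytic and independent of $t$.

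Second, $\Phi$ is a squared distance in nonpositive curvature, and by convexity it has only one critical point. An integral of this kind is determined, for all $t>0$, by its asymptotic expansion at $t=0$. The same applies to the right-hand side of the theorem.

Third, the expansion can be computed after multiplying the variables by $i$. This moves the integral to a neighbourhood of $1$ in the compact form $U$. There the heat flow of a twisted conjugacy class is an explicit Gaussian up to $O(t^\infty)$, and $J_{\gamma\sigma}$ appears as a ratio of Jacobians of twisted conjugation in $K$ and in $U$.

\subsection{Earlier work}

The proof in \cite{Liu} adapts that of \cite{Bis}. It requires the construction of the hypoelliptic heat kernel, uniform estimates as the deformation parameter tends to $0$ and to $\infty$, a local index rescaling, and the evaluation of a model kernel \cite[Chapters 5, 9, 11--15]{Bis}; see \cite{Ma} for a survey. The recent paper \cite{Li} on equivariant eta invariants follows the same method. Bismut and Shen \cite{BS} extend the untwisted formula to the center of the enveloping algebra by means of Harish-Chandra's theory, taking Bismut's formula as an input. We know of no earlier proof of the general formula that avoids the hypoelliptic Laplacian.

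The separate ingredients below all have classical sources. For trivial $E$, the formula for the heat kernel in Section \ref{s:heat} is Flensted-Jensen's reduction to the complex case \cite{FJ}, applied to Gangolli's kernel \cite{Gan}. We prove it directly for all $E$; a related formula on split groups is in \cite{Shi}. Section \ref{s:compact} is a local version of the computation of orbital integrals of the heat kernel on compact groups by Frenkel \cite{Fre} and, with a twist, by Wendt \cite{Wen}. The descent in Section \ref{s:descent} is Harish-Chandra's method of the constant term. The passage $t\mapsto-t$ between dual symmetric spaces goes back at least to Cahn and Wolf \cite{CW}, and Avramidi \cite{Avr} uses analytic continuation between them for the heat kernel on the diagonal. Lemma \ref{lem:laplace} is an elementary case of the Borel summability of saddle point integrals \cite{Pha}; for hyperbolic heat kernels see \cite{Dun}. Our contribution is to see that elliptic orbital integrals fall under that lemma, and to deduce the exact formula from a local calculation.

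\subsection{Organization of the paper}

Section \ref{s:orb} contains the definitions, and restates Theorem \ref{thm:intro} as Theorem \ref{thm:main}. Section \ref{s:compact} treats the heat equation near $1$ in $U$. Section \ref{s:heat} gives the formula for the heat kernel of $X$. Section \ref{s:descent} reduces Theorem \ref{thm:main} to the elliptic case, which is proved in Section \ref{s:proof}.

From \cite{Bis,Liu} we take only definitions. The letters $C$ and $\varepsilon$ denote positive constants that may change from line to line.

\section{The twisted orbital integrals}\label{s:orb}

This section fixes the normalizations, lists the standard facts on the heat equation and on nonpositive curvature that we need, and puts the theorem in a form that passes to Levi subgroups.

\subsection{The heat kernel}\label{ss:heat}

Sections of $F$ are functions $\varphi:G\to E$ with $\varphi(gu)=\rho(u)^{-1}\varphi(g)$ for $u\in K$. If $(e_i)$ and $(e_i^*)$ are $B$-dual bases of $\g$, put $\Box=\sum e_i^*e_i=-C^\g$. This is the Laplace--Beltrami operator of the bi-invariant pseudo-Riemannian metric $B$ on $G$.

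Let $\varrho$ be half the sum of a system of positive roots of $\g_\C$, and let $c=c_\g=B^*(\varrho,\varrho)$. The strange formula states that $B^*(\kappa^\g,\kappa^\g)=-4c$ (see \cite[\S2.3]{BS}). Hence
\begin{equation}
\cL^X=-\tfrac12(\Box+c).
\end{equation}

We normalize Haar measure on $G$ by $dg=dx\,du$, where $dx$ is the Riemannian measure of $X$ and $K$ has mass one. The heat kernel is the function $p^X_t:G\to\End(E)$ such that $p_t^X(ugu')=\rho(u)p_t^X(g)\rho(u')$ for $u,u'\in K$, and
\begin{equation}\label{eq:flow}
e^{-t\cL^X}\varphi(g)=\int_Gp^X_t(g')\varphi(gg')\,dg'.
\end{equation}
The operator $\cL^X$ is half a Bochner Laplacian plus a bounded potential, and $X$ is complete with bounded curvature. The maximum principle \cite{Dod} and Kato's inequality \cite{HSU} therefore give two facts.
\begin{itemize}
\item[(H1)] For bounded continuous $\varphi$, \eqref{eq:flow} is the only solution of the heat equation with initial value $\varphi$ that is bounded and continuous on each $[0,t_0]\times X$.
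\item[(H2)] The norm of $p_t^X$ is at most $e^{Ct}$ times the (positive) heat kernel for the trivial representation.
\end{itemize}
We also use two properties of a Hadamard manifold \cite[Chapter 1]{Ebe}. The exponential map at any point does not decrease distances. The squared distance between two affinely parametrized geodesics is a convex function of the parameter.

\subsection{The orbital integral}

Put $\tau=\Ad(k^{-1})\circ\sigma$ and $T=\rho(k^{-1}\sigma)$. All that we need about these objects is the following:
\begin{equation}\label{eq:data}
\tau\theta=\theta\tau,\qquad \tau^*B=B,\qquad \tau a=a,\qquad T\rho(u)=\rho(\tau u)T\quad(u\in K).
\end{equation}
From now on, $\tau\in\mathrm{Aut}(G)$, $a\in\pp$ and $T\in\End(E)$ are arbitrary subject to \eqref{eq:data}.

The algebra $\z_\sigma$ is the fixed space of $e^{\ad a}\tau$. Since $\ad a$ is symmetric and commutes with the orthogonal map $\tau$, we have
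\[
\z_\sigma=\ker(\ad a)\cap\ker(1-\tau).
\]
Let $Z$ be the corresponding connected subgroup, with Haar measure normalized as for $G$. Let $\pp_\sigma^\perp\subset\pp$ and $\kk_\sigma^\perp\subset\kk$ be the orthogonal complements of $\pp_\sigma$ and $\kk_\sigma$.

The orbit $Zx_0=\exp(\pp_\sigma)x_0$ is totally geodesic, so its normal exponential map is a diffeomorphism onto $X$. By the Jacobi equation, the Jacobian $r(f)$ of this map at $f\in\pp_\sigma^\perp$ is the determinant of
\begin{equation}\label{eq:r}
\pp_\sigma\oplus\pp_\sigma^\perp\to\pp,\qquad (\zeta,\dot f)\mapsto\cosh(\ad f)\,\zeta+\frac{\sinh(\ad f)}{\ad f}\,\dot f.
\end{equation}
In particular $r$ is an entire function, and $r(f)\le Ce^{C|f|}$. The function
\begin{equation}
\Xi_t(g)=\Tr\big[p_t^X\big(g^{-1}e^a\tau(g)\big)T\big]
\end{equation}
is left $Z$-invariant and right $K$-invariant.

\begin{definition}
Set
\begin{equation}\label{eq:I}
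I_t(G,a)=\int_{Z\backslash G}\Xi_t(g)\,d\dot g=\int_{\pp_\sigma^\perp}\Tr\big[p_t^X(e^{-f}e^ae^{\tau f})T\big]r(f)\,df.
\end{equation}
\end{definition}

Absolute convergence will be checked in Subsection \ref{ss:reduction}. For the data coming from \eqref{eq:gamma}, we have $e^{-f}\gamma e^{\sigma f}=e^{-f}e^ae^{\tau f}k^{-1}$. So \eqref{eq:I} is exactly $\Tr^{[\gamma\sigma]}[e^{-t\cL^X}]$ as defined in \cite[Subsection 3.2]{Liu}.

\subsection{The function $J$ and the formula}

Let $\z_0=\ker(\ad a)$, with orthogonal complement $\z_0^\perp$ in $\g$. Let $\z_{\sigma,0}^\perp=\pp_{\sigma,0}^\perp\oplus\kk_{\sigma,0}^\perp$ be the orthogonal complement of $\z_\sigma$ in $\z_0$. For a subspace $\mathfrak h$ whose complexification is stable under $\ad\xi$, write
\[
j_{\mathfrak h}(\xi)=\det\Big(\frac{\sinh(\ad\xi/2)}{\ad\xi/2}\Big)\Big|_{\mathfrak h},\qquad j=j_\g .
\]
The function $J=J_{\gamma\sigma}$ of \cite[Subsection 4.1]{Liu} is defined for $Y_0\in\kk_\sigma$ by
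\begin{multline}\label{eq:J}
J(Y_0)=\frac1{\big|\det(1-e^{\ad a}\tau)|_{\z_0^\perp}\big|^{1/2}}\;\frac{j_{\kk_\sigma}(iY_0)^{1/2}}{j_{\pp_\sigma}(iY_0)^{1/2}}\\
\cdot\bigg[\frac1{\det(1-\tau)|_{\z_{\sigma,0}^\perp}}\;\frac{\det(1-e^{-i\ad Y_0}\tau)|_{\kk_{\sigma,0}^\perp}}{\det(1-e^{-i\ad Y_0}\tau)|_{\pp_{\sigma,0}^\perp}}\bigg]^{1/2}.
\end{multline}
On $\z_{\sigma,0}^\perp$, the eigenvalues of $e^{-i\ad Y_0}\tau$ have the form $\lambda e^x$, where $x\in\R$ and $\lambda\ne1$ is an eigenvalue of $\tau$, of modulus one. They stay away from $1$. Hence the bracket has a unique real analytic square root that is positive at $0$, and $|J(Y_0)|\le Ce^{C|Y_0|}$.

\begin{theorem}\label{thm:main}
Under \eqref{eq:data}, for every $t>0$,
\begin{equation}\label{eq:main}
I_t(G,a)=\frac{e^{-|a|^2/2t}}{(2\pi t)^{(p+q)/2}}\int_{\kk_\sigma}J(Y_0)\Tr\big[Te^{-i\rho(Y_0)}\big]e^{-|Y_0|^2/2t}\,dY_0.
\end{equation}
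\end{theorem}

The kernel of $e^{-t(\cL^X+A)}$ is $p_t^Xe^{-tA}$. Thus Theorem \ref{thm:intro} at a given time $t$ is the case $T=\rho(k^{-1}\sigma)e^{-tA}$ of Theorem \ref{thm:main}. The proof of the latter is completed in Section \ref{s:proof}.

\section{The heat equation on the compact form}\label{s:compact}

In this section we write down an exact local solution of the heat equation that concentrates on a twisted conjugacy class. We then identify it with the heat flow of that class. Everything takes place near the identity.

\subsection{A Gaussian along a twisted conjugacy class}

Let $G_\C$ be the simply connected complex group with Lie algebra $\g_\C$. We do not assume that $G$ maps to $G_\C$; its universal cover does, and that is enough. Let $U\subset G_\C$ be the connected subgroup with Lie algebra $\ku=i\pp\oplus\kk$. It is the product of a compact group and a vector group. The form $-B$ gives $U$ a bi-invariant Riemannian metric, with Laplacian $\Delta_U=-\Box$. The automorphism $\tau$ acts on $U$, and $U$ acts on itself isometrically by $x\mapsto gx\tau(g)^{-1}$.

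Let $\kv\subset\ku$ be the fixed algebra of $\tau$. The tangent space at $1$ to the orbit of $1$ is $(1-\tau)\ku=\kv^\perp$. Hence
\begin{equation}\label{eq:chart}
(\xi,v)\in\kv^\perp\times\kv\longmapsto e^\xi e^ve^{-\tau\xi}
\end{equation}
is a chart near $1$, in which $\cO=\{v=0\}$ is a piece of that orbit. The rays $s\mapsto(\xi,sv)$ are the geodesics normal to $\cO$, so $|v|$ is the distance to $\cO$. Put
\begin{gather}
D(v)=j_\kv(v)\det(1-e^{\ad v}\tau)|_{\kv^\perp},\\
\Theta_t(e^\xi e^ve^{-\tau\xi})=(2\pi t)^{-\dim\kv/2}D(v)^{-1/2}e^{-|v|^2/2t}.
\end{gather}
Note that $D(0)>0$. When $\tau=1$, the function $\Theta_t$ is the class function
\begin{equation}
h_t^U(e^\xi)=(2\pi t)^{-\dim\g/2}j(\xi)^{-1/2}e^{-|\xi|^2/2t}.
\end{equation}

We use two classical facts.
\begin{itemize}
\item[(L1)] The fixed algebra of an automorphism of a compact semisimple Lie algebra contains a regular element \cite[Lemma 3.15.4]{DK}.
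\item[(L2)] If $\kn_+$ is the sum of the positive root spaces, the weights of the Cartan subalgebra in the homology $H_\bullet(\kn_+,\C)$ are the $\varrho-w\varrho$, with $w$ in the Weyl group \cite{Kos}.
\end{itemize}

\begin{proposition}\label{prop:theta}
Near $1$ we have $\partial_t\Theta_t=\frac12(\Delta_U-c)\Theta_t$. In particular, $h^U_t$ satisfies this equation.
\end{proposition}

\begin{proof}
By (L1), $\kv$ contains a regular element of $\ku$. It determines a Cartan subalgebra $\kt$ of $\ku$ and a system of positive roots, both stable under $\tau$. The algebra $\ks=\kt\cap\kv$ is a Cartan subalgebra of $\kv$. Let $\pi$ be the product of the positive roots of $(\kv,\ks)$, each divided by $i$. It is homogeneous of degree $(\dim\kv-\dim\ks)/2$.

The function $\Theta_t$ is invariant under the local twisted action, and under conjugation by $\exp\kv$. By density, it suffices to check the equation at the points $e^v$ with $v\in\ks$ small and $\pi(v)\neq0$. At such a point, the tangent space to the orbit is $(1-e^{\ad v}\tau)\ku=\ks^\perp$, after right translation. So the orbits cross the flat submanifold $\exp\ks$ orthogonally, with volume density
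\[
\det(1-e^{\ad v}\tau)|_{\ks^\perp}=\omega(v)^2,\qquad\text{where }\omega=\pi D^{1/2}.
\]
For an invariant function $\varphi$, it follows that on $\ks$
\begin{equation}\label{eq:radial}
\Delta_U\varphi=\omega^{-2}\operatorname{div}(\omega^2\nabla\varphi)=\omega^{-1}\big(\Delta_\ks(\omega\varphi)-\varphi\,\Delta_\ks\omega\big).
\end{equation}

We claim that $\Delta_\ks\omega=-c\,\omega$. Let $M=e^{\ad v}\tau$, a unitary automorphism of $\kn_+$. Up to a constant factor, $\omega^2$ equals $|\det(1-M)|^2$. The conjugate of $\det(1-M)$ is $\det(-M)^{-1}\det(1-M)$, and $\det M$ is a constant multiple of $e^{2\varrho(v)}$. Therefore $\omega$ is a constant multiple of
\[
e^{-\varrho(v)}\det(1-M)=e^{-\varrho(v)}\sum_l(-1)^l\Tr\big[M|_{H_l(\kn_+,\C)}\big],
\]
where we used the Euler--Poincar\'e principle. As $\tau$ permutes the weight spaces, only $\tau$-fixed weights contribute to the trace. By (L2), $\omega$ is a linear combination of exponentials $e^{-w\varrho(v)}$ with $w\varrho$ fixed by $\tau$. Such a form $w\varrho$ is imaginary on $\kt$ and vanishes on the orthogonal complement of $\ks$ in $\kt$. Its restriction to $\ks$ therefore has squared length $c$. This proves the claim.

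The term of lowest order in the claim gives $\Delta_\ks\pi=0$. Since $\pi$ is harmonic and homogeneous of the degree stated above, the function
\[
\omega\Theta_t=(2\pi t)^{-\dim\kv/2}\pi(v)e^{-|v|^2/2t}
\]
is annihilated by $\partial_t-\frac12\Delta_\ks$. Now apply \eqref{eq:radial}.
\end{proof}

\subsection{The heat flow of the class}

Let $dy$ be the Riemannian measure of $\cO$. Let $\psi$ be a smooth function on $\cO$, with small support, equal to $1$ near $1$.

\begin{proposition}\label{prop:average}
As $t\to0$, uniformly for $x$ in a neighbourhood of $1$,
\begin{equation}\label{eq:average}
\int_\cO h_t^U(yx^{-1})\psi(y)\,dy=D(0)^{1/2}\,\Theta_t(x)\big(1+O(t^\infty)\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $b(t,x)$ be the left-hand side divided by $D(0)^{1/2}\Theta_t(x)$. For $x=e^\xi e^ve^{-\tau\xi}$ near $1$, the function $y\mapsto d(x,y)^2$ on the support of $\psi$ has a unique minimum. It is nondegenerate, with value $|v|^2$. Laplace's method with parameters gives an expansion $b\sim\sum_{l\geq0}b_l(x)t^l$ with smooth coefficients, which may be differentiated term by term. Moreover $b_0=1$ on $\cO$.

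The numerator and the denominator of $b$ both solve the equation of Proposition \ref{prop:theta}. Hence
\[
\partial_tb=\tfrac12\Delta_Ub+\langle\nabla\log\Theta_t,\nabla b\rangle=-t^{-1}Rb+\mathcal Mb.
\]
Here $R=\nabla(|v|^2/2)=v\cdot\partial_v$, and $\mathcal M=\frac12\Delta_U-\frac12\nabla\log D\cdot\nabla$ annihilates constants. We obtain the transport equations
\[
Rb_0=0,\qquad (R+l)b_l=\mathcal Mb_{l-1}\quad(l\ge1).
\]
The first gives $b_0=1$. For $l\ge1$, a smooth function annihilated by $R+l$ is homogeneous of degree $-l$ in $v$, so it is zero. By induction, $b_l=0$ for all $l\ge1$.
\end{proof}

\section{A formula for the heat kernel on $X$}\label{s:heat}

Here we express $p_t^X$ as an integral of an elementary function. The idea, due to Flensted-Jensen, is to move from $G$ to another real slice of $G_\C$ on which $\Box$ is elliptic.

\subsection{The symmetric space of $G_\C$}

The form $B$ is positive definite on $i\ku=\pp\oplus i\kk$. Put $P=\exp(i\ku)\subset G_\C$. Let $g\mapsto g^*$ be the antiholomorphic anti-automorphism of $G_\C$ that fixes $P$. The action $x\mapsto gxg^*$ identifies $P$ with $G_\C/U$. The bi-invariant holomorphic metric $B$ restricts to an invariant Riemannian metric on $P$. For this metric $P$ is a Hadamard manifold, whose exponential map at $1$ is $\xi\mapsto e^\xi$, with Jacobian $j(\xi)\ge1$.

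The submanifold $P$ is totally real of maximal dimension, so its Laplacian $\Delta_P$ is the restriction of the holomorphic operator $\Box$. Put
\begin{equation}
h_t(e^\xi)=(2\pi t)^{-\dim\g/2}j(\xi)^{-1/2}e^{-B(\xi,\xi)/2t}.
\end{equation}
On $U$ near $1$, the function $h_t^U$ is a constant multiple of $h_{-t}$. The identity
\[
h_t^{-1}\big(\partial_t-\tfrac12(\Box+c)\big)h_t=0
\]
is polynomial in $1/t$, with coefficients holomorphic in $\xi$ near $0$. By Proposition \ref{prop:theta} it holds on $U$ near $1$. It therefore holds near $1$ in $G_\C$, and on all of $P$ by real analyticity.

Set $h_t(x,y)=h_t(y^{-1/2}xy^{-1/2})$ for $x,y\in P$. This kernel is invariant under $G_\C$ and under $\Ad(K)$, and it solves $\partial_t=\frac12(\Delta_P+c)$ in $x$. For $Y\in\pp$ and $W\in\kk$, the vectors $Y$ and $iW$ are orthogonal. Hence
\begin{equation}\label{eq:dist}
d_P(e^Y,e^{iW})^2\ge|Y|^2+|W|^2,
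\end{equation}
and consequently
\begin{equation}\label{eq:hbound}
0<h_t(e^Y,e^{iW})\le(2\pi t)^{-\dim\g/2}e^{-(|Y|^2+|W|^2)/2t}.
\end{equation}

\subsection{The integral formula}

\begin{theorem}\label{thm:FJ}
For $Y\in\pp$, $u\in K$ and $t>0$,
\begin{equation}\label{eq:FJ}
p_t^X(e^Yu)=\int_\kk h_t(e^Y,e^{iW})\,e^{i\rho(W)}\rho(u)\,j_\kk(iW)\,dW.
\end{equation}
In particular, for $0<t\le t_0$,
\begin{equation}\label{eq:gauss}
|p_t^X(e^Yu)|\le Ct^{-\dim\pp/2}e^{-|Y|^2/2t}.
\end{equation}
\end{theorem}

\begin{proof}
The submanifold $P_K=\exp(i\kk)$ of $P$ is totally geodesic, with Riemannian measure $dy=j_\kk(iW)dW$. It is preserved by the isometries $y\mapsto e^\zeta ye^\zeta$, for $\zeta\in i\kk$. Put $\rho(e^{iW})=e^{i\rho(W)}$. Then $\rho(e^\zeta ye^\zeta)=e^{\rho(\zeta)}\rho(y)e^{\rho(\zeta)}$, as one sees near $(\zeta,y)=(0,1)$ from the Campbell--Hausdorff formula, and everywhere by analyticity. Define
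\[
\phi_t(x)=\int_{P_K}h_t(x,y)\rho(y)\,dy,\qquad x\in P.
\]
The integral converges locally uniformly in $(t,x)$. So $\phi_t$ is a weak, hence smooth, solution of $\partial_t\phi_t=\frac12(\Delta_P+c)\phi_t$. By the invariance of $h_t(x,y)$, the function $\phi_t$ is equivariant under $\Ad(K)$, and
\begin{equation}\label{eq:equiv}
\phi_t(e^\zeta xe^\zeta)=e^{\rho(\zeta)}\phi_t(x)e^{\rho(\zeta)},\qquad\zeta\in i\kk.
\end{equation}
Let $\tilde p_t(e^Yu)=\phi_t(e^Y)\rho(u)$ be the right-hand side of \eqref{eq:FJ}. It is a smooth function on $G$, and $\tilde p_t(ugu')=\rho(u)\tilde p_t(g)\rho(u')$ for $u,u'\in K$.

We show that $\tilde p_t$ solves the heat equation. Consider the map
\[
(Y,\zeta)\in\pp_\C\times\kk_\C\longmapsto e^\zeta e^Ye^\zeta\in G_\C.
\]
At a point $(Y,0)$ with $Y\in\pp$, after multiplication by $e^{-Y/2}$ on both sides, its differential is $\frac{\sinh(\ad Y/2)}{\ad Y/2}$ on $\pp_\C$ and $2\cosh(\ad Y/2)$ on $\kk_\C$. So it is a holomorphic chart near that point, in which $\Box$ has holomorphic coefficients. The slice $\pp\times\kk$ is a chart of $G$, and the slice $\pp\times i\kk$ is a chart of $P$. The functions $\tilde p_t$ and $\phi_t$ are the restrictions to these two slices of the single function
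\[
(Y,\zeta)\in\pp\times\kk_\C\longmapsto e^{\rho(\zeta)}\phi_t(e^Y)e^{\rho(\zeta)},
\]
which is smooth, and holomorphic in $\zeta$. Evaluating at $\zeta=0$ gives $\Box\tilde p_t(e^Y)=\Delta_P\phi_t(e^Y)$. Since $\Box$ is bi-invariant, $\partial_t\tilde p_t=\frac12(\Box+c)\tilde p_t$ on all of $G$.

It remains to check the initial condition. Let $\varphi$ be a smooth section with compact support, and put $\varphi_t(g)=\int_G\tilde p_t(g^{-1}g')\varphi(g')\,dg'$. As $\Box$ is also invariant under inversion, $\varphi_t$ solves the heat equation on $X$. Let $j_X(Y)\le Ce^{C|Y|}$ be the Jacobian of the exponential map of $X$. Then
\[
\varphi_t(g)=\int_{\pp\times\kk}h_t(e^Y,e^{iW})\,e^{i\rho(W)}\varphi(ge^Y)\,j_\kk(iW)j_X(Y)\,dY\,dW.
\]
Rescale $(Y,W)$ by $\sqrt t$. Near $0$, the two sides of \eqref{eq:dist} agree to second order. By \eqref{eq:hbound} and dominated convergence, $\varphi_t$ is bounded for $t\le t_0$ and tends uniformly to $\varphi$ as $t\to0$. By (H1), $\tilde p_t=p_t^X$. Finally, \eqref{eq:gauss} follows from \eqref{eq:hbound}.
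\end{proof}

\begin{example}
For $Y=0$, we have $j^{-1/2}j_\kk=j_\kk^{1/2}j_\pp^{-1/2}$ at $iW$, and \eqref{eq:FJ} is already the case $a=0$, $\tau=1$ of Theorem \ref{thm:main}. If $X$ is the hyperbolic plane and $G=\mathrm{SL}_2(\R)$, then $P$ is hyperbolic $3$-space of curvature $-1/4$. The distance $s=d_P(e^Y,e^{iW})$ satisfies $\cosh(s/2)=\cosh(|Y|/2)\cosh(|W|/2)$. For trivial $E$, \eqref{eq:FJ} becomes McKean's formula
\[
p_t^X(e^Y)=\frac{\sqrt2}{(2\pi t)^{3/2}}\int_{|Y|}^\infty\frac{se^{-s^2/2t}\,ds}{\sqrt{\cosh s-\cosh|Y|}}.
\]
\end{example}

\section{Reduction to the elliptic case}\label{s:descent}

Throughout this section $a\ne0$. We descend to the centralizer of $a$, where $a$ only contributes a Euclidean factor.

\subsection{The constant term of the heat kernel}

Let $L$ be the connected subgroup with Lie algebra $\z_0$. It is reductive \cite[Proposition 7.25]{Kna}, it is stable under $\tau$, and it contains $Z$. Put $X_0=L/(L\cap K)$. Let $p_t^{X_0}$ be the heat kernel attached to $L$, $B|_{\z_0}$ and $\rho|_{L\cap K}$.

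Let $\kn$ be the sum of the eigenspaces of $\ad a$ with positive eigenvalue. Put $N=\exp\kn$ and $\delta(l)=\det\Ad(l)|_\kn$ for $l\in L$. The horospherical decomposition \cite[\S7.7]{Kna} says that $N\times X_0\to X$ is a diffeomorphism. Since $dl\,dn$ is a left Haar measure on $LN$, we can normalize $dn$ so that
\begin{equation}\label{eq:LN}
\int_G\varphi(g)\,dg=\int_L\int_N\varphi(ln)\,dn\,dl
\end{equation}
for right $K$-invariant functions $\varphi$.

\begin{lemma}\label{lem:constant}
For $l\in L$, we have $p_t^{X_0}(l)=\delta(l)^{1/2}\int_Np_t^X(ln)\,dn$.
\end{lemma}

\begin{proof}
Define $H\in\z_0$ by $B(H,\cdot)=\frac12\Tr\ad(\cdot)|_\kn$. It is central in $\z_0$. Choose a Cartan subalgebra containing $a$, and positive roots that include those in $\kn$. Then $\varrho_\g=\varrho_{\z_0}+B(H,\cdot)$ is an orthogonal sum, so $c_\g=c_{\z_0}+B(H,H)$. If $(n_i)$ and $(\bar n_i)$ are $B$-dual bases of $\kn$ and $\theta\kn$, then $\sum[n_i,\bar n_i]=2H$, and
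\[
\Box_G=\Box_L-2H+2\sum n_i\bar n_i.
\]

Given a section $\varphi$ on $X_0$, define a section on $X$ by
\[
\tilde\varphi(nlu)=\delta(l)^{1/2}\rho(u)^{-1}\varphi(l),\qquad n\in N,\ l\in L,\ u\in K.
\]
The operators $n_i\bar n_i$ annihilate $\tilde\varphi$ along $L$, because $\tilde\varphi$ is left $N$-invariant and $L$ normalizes $N$. Moreover
\[
(\Box_L-2H)(\delta^{1/2}\varphi)=\delta^{1/2}\big(\Box_L-B(H,H)\big)\varphi.
\]
So $\varphi\mapsto\tilde\varphi$ intertwines $\cL^{X_0}$ and $\cL^X$.

Take $\varphi$ smooth with compact support, and let $\varphi_t=e^{-t\cL^{X_0}}\varphi$. By \eqref{eq:gauss} for $X_0$, the section $\tilde\varphi_t$ is bounded for $t\le t_0$. By (H1) and \eqref{eq:LN},
\[
\int_Lp_t^{X_0}(l)\varphi(l)\,dl=\tilde\varphi_t(1)=\int_L\int_Np_t^X(ln)\,\delta(l)^{1/2}\varphi(l)\,dn\,dl.
\]
Both sides of the asserted identity are right equivariant under $L\cap K$, and continuous in $l$ by \eqref{eq:gauss}. The lemma follows.
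\end{proof}

\subsection{Descent of the orbital integral}\label{ss:reduction}

Let $I_t(L,0)$ be the integral \eqref{eq:I} for the group $L$, the same $\tau$ and $T$, and $0$ in place of $a$. Its twisted centralizer has the same identity component $Z$. Put $\mathcal D=|\det(1-e^{\ad a}\tau)|_{\z_0^\perp}|^{1/2}$.

\begin{proposition}\label{prop:descent}
We have $I_t(G,a)=\mathcal D^{-1}e^{-|a|^2/2t}I_t(L,0)$.
\end{proposition}

\begin{proof}
An integral over $Z\backslash G$ is the integral over $G$ against any weight $\beta\geq0$ with $\int_Z\beta(zg)dz=1$. Take $\beta(lnu)=\beta_L(l)$, where $\beta_L$ is such a weight on $L$, right invariant under $L\cap K$. By \eqref{eq:LN},
\[
I_t(G,a)=\int_{Z\backslash L}\int_N\Tr\big[p_t^X\big(n^{-1}l'\tau(n)\big)T\big]\,dn\,d\dot l,\qquad l'=e^al^{-1}\tau(l).
\]

Write $n^{-1}l'\tau(n)=l'n'$ with $n'\in N$. Use exponential coordinates on $N$, graded by the eigenvalues of $\ad a$. In these coordinates $n\mapsto n'$ is a triangular polynomial map, with diagonal part $\tau-\Ad(l')^{-1}$. Now $\Ad(l')\tau$ is conjugate under $L$ to $e^{\ad a}\tau$, and $\delta(l')=\delta(e^a)$. So $n\mapsto n'$ is a diffeomorphism with constant Jacobian
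\[
\delta(l')^{-1}\big|\det(1-e^{\ad a}\tau)|_\kn\big|=\delta(l')^{-1/2}\,\mathcal D.
\]
The last equality holds because $\z_0^\perp=\kn\oplus\theta\kn$, and $\theta\kn$ is dual to $\kn$. Lemma \ref{lem:constant} now gives
\[
I_t(G,a)=\mathcal D^{-1}\int_{Z\backslash L}\Tr\big[p_t^{X_0}\big(e^al^{-1}\tau(l)\big)T\big]\,d\dot l.
\]

As $a$ is central in $\z_0$, we have a $\tau$-stable splitting $L=e^{\R a}\times L'$, where $L'$ has Lie algebra $a^\perp\cap\z_0$. Accordingly $X_0$ is a Riemannian product with a line. The element $l^{-1}\tau(l)$ lies in $L'$, so
\[
p_t^{X_0}\big(e^al^{-1}\tau(l)\big)=e^{-|a|^2/2t}p_t^{X_0}\big(l^{-1}\tau(l)\big).
\]
This is the required identity.

It remains to justify the manipulations. When $a=0$, the integral \eqref{eq:I} converges absolutely, by \eqref{eq:gauss} and the inequality
\begin{equation}\label{eq:disp}
d(e^fx_0,e^{\tau f}x_0)\ge|(1-\tau)f|\ge\varepsilon|f|,\qquad f\in\pp_\sigma^\perp.
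\end{equation}
This applies to $I_t(L,0)$. For trivial $E$ and $T=1$, all the integrands above are positive, so the computation is valid by Tonelli's theorem and its result is finite. By (H2), all the integrals converge absolutely for general $E$ and $T$.
\end{proof}

By \eqref{eq:J}, the function $J$ for $(G,a)$ is $\mathcal D^{-1}$ times the function $J$ for $(L,0)$. It is therefore enough to prove Theorem \ref{thm:main} when $a=0$.

\section{A proof of Theorem \ref{thm:main}}\label{s:proof}

We now assume $a=0$. After a lemma on Laplace integrals, we show that it applies to both sides of \eqref{eq:main}, and we compare their expansions using Section \ref{s:compact}.

\subsection{Laplace integrals with one critical point}

\begin{definition}
A pair of real analytic functions $\Phi:\R^\nu\to\R$ and $\Psi:\R^\nu\to\C$ is \emph{admissible} if $\Phi(0)=0$, $\Phi(x)\ge\varepsilon|x|^2$, $\Phi$ has no critical point other than $0$, and $|\Psi(x)|\le Ce^{C|x|}$. For such a pair, set
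\[
\cI_t(\Phi,\Psi)=(2\pi t)^{-\nu/2}\int_{\R^\nu}e^{-\Phi(x)/2t}\Psi(x)\,dx.
\]
Both functions extend holomorphically near $0$. If $\Phi(ix)$ is real for small real $x$, we also set
\[
\cI_t^\vee(\Phi,\Psi)=(2\pi t)^{-\nu/2}\int_{\R^\nu}e^{\Phi(ix)/2t}\Psi(ix)\chi(x)\,dx.
\]
Here $\chi$ is a smooth function with small support, equal to $1$ near $0$. Changing $\chi$ changes $\cI_t^\vee$ by $O(t^\infty)$.
\end{definition}

\begin{lemma}\label{lem:laplace}
Let $(\Phi,\Psi)$ and $(\Phi_0,\Psi_0)$ be admissible pairs, possibly in different dimensions, for which $\cI^\vee_t$ is defined. If
\[
\cI_t^\vee(\Phi,\Psi)=\cI_t^\vee(\Phi_0,\Psi_0)+O(t^\infty)\qquad(t\to0),
\]
then $\cI_t(\Phi,\Psi)=\cI_t(\Phi_0,\Psi_0)$ for every $t>0$.
\end{lemma}

\begin{proof}
Laplace's method gives an expansion $\cI_t(\Phi,\Psi)\sim\sum_la_lt^l$. To find it, one expands $e^{-\Phi(\epsilon x)/2\epsilon^2}\Psi(\epsilon x)$ in powers of $\epsilon=\sqrt t$ and integrates term by term; the odd powers drop out. The same procedure for $\cI_t^\vee$ amounts to taking $\epsilon=i\sqrt t$. Hence $\cI_t^\vee(\Phi,\Psi)\sim\sum_la_l(-t)^l$, and the two pairs have the same coefficients $a_l$.

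Replacing $\Phi(x)$ by $\Phi(x)+|x'|^2$, with extra variables $x'$, preserves admissibility and does not change $\cI_t$. So we may assume that both pairs have the same dimension $\nu\ge1$. It remains to show that $\nu$ and the $a_l$ determine $\cI_t$.

The function $\Phi$ is proper, and has no critical point outside $0$. The flow of the analytic vector field $\nabla\Phi/|\nabla\Phi|^2$ thus gives an analytic diffeomorphism
\[
(0,\infty)\times\Phi^{-1}(1)\to\R^\nu\setminus\{0\},
\]
under which $\Phi$ becomes the first coordinate. Integrating over the compact manifold $\Phi^{-1}(1)$, we get
\[
\cI_t(\Phi,\Psi)=(2\pi t)^{-\nu/2}\int_0^\infty e^{-s/2t}M(s)\,ds,
\]
with $M$ real analytic on $(0,\infty)$.

By the analytic Morse lemma, there are coordinates $y$ near $0$ in which $\Phi=|y|^2$ and $\Psi\,dx=\tilde\Psi(y)\,dy$, with $\tilde\Psi$ analytic. For small $s>0$,
\[
M(s)=\tfrac12s^{\nu/2-1}\int_{S^{\nu-1}}\tilde\Psi(\sqrt s\,y)\,dy=s^{\nu/2-1}\sum_lm_ls^l,
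\]
and the series converges. It follows that $a_l=\pi^{-\nu/2}2^l\,\Gamma(l+\nu/2)\,m_l$. So the $a_l$ determine $M$ near $0$, and hence on all of $(0,\infty)$ by analyticity.
\end{proof}

\subsection{The two sides as Laplace integrals}

On $\kk_\sigma$, put
\[
\Phi_0(Y_0)=|Y_0|^2,\qquad\Psi_0(Y_0)=J(Y_0)\Tr\big[Te^{-i\rho(Y_0)}\big].
\]
This pair is admissible, and the right-hand side of \eqref{eq:main} is $(2\pi t)^{-p/2}\cI_t(\Phi_0,\Psi_0)$.

For $(f,W)\in\pp_\sigma^\perp\times\kk$, define $Y\in\pp$ and $u\in K$, and then $\xi\in i\ku$, by
\begin{equation}\label{eq:Yu}
e^{-f}e^{\tau f}=e^Yu\quad\text{in }G,\qquad e^\xi=e^{-iW/2}e^Ye^{-iW/2}\quad\text{in }P.
\end{equation}
They depend analytically on $(f,W)$. Put
\begin{equation}\label{eq:pair}
\begin{split}
\Phi(f,W)&=B(\xi,\xi)=d_P(e^Y,e^{iW})^2,\\
\Psi(f,W)&=j(\xi)^{-1/2}\Tr\big[e^{i\rho(W)}\rho(u)T\big]\,j_\kk(iW)\,r(f).
\end{split}
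\end{equation}

\begin{proposition}\label{prop:adm}
The pair $(\Phi,\Psi)$ is admissible, and
\[
I_t(G,0)=(2\pi t)^{-p/2}\,\cI_t(\Phi,\Psi).
\]
\end{proposition}

\begin{proof}
The bound on $\Psi$ follows from $j(\xi)\ge1$ and \eqref{eq:r}. We have $\Phi(f,0)=|Y|^2=d(e^fx_0,e^{\tau f}x_0)^2$. By \eqref{eq:dist} and \eqref{eq:disp},
\[
\Phi(f,W)\ge\Phi(f,0)+|W|^2\ge\varepsilon|f|^2+|W|^2.
\]
If $W\ne0$, the convex function $s\mapsto\Phi(f,sW)$ is larger at $1$ than at $0$, so its derivative at $1$ is positive. If $W=0$ and $f\ne0$, the same holds for the convex function $s\mapsto\Phi(sf,0)$. Hence $0$ is the only critical point.

The identity follows by inserting \eqref{eq:FJ} in \eqref{eq:I}, since $\pp_\sigma^\perp\times\kk$ has dimension $\dim\g-p$.
\end{proof}

\subsection{The computation on the compact form}

By Lemma \ref{lem:laplace} and Proposition \ref{prop:adm}, the following statement completes the proof of Theorem \ref{thm:main}.

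\begin{proposition}
As $t\to0$, we have $\cI_t^\vee(\Phi,\Psi)=\cI_t^\vee(\Phi_0,\Psi_0)+O(t^\infty)$.
\end{proposition}

\begin{proof}
All integrals in this proof carry a cutoff near the origin, and $\equiv$ means equality modulo $O(t^\infty)$. We use the notation of Section \ref{s:compact}, where now $\kv=i\pp_\sigma\oplus\kk_\sigma$ and $\dim\kv=p+q$.

\emph{Step 1: imaginary variables.} Near the origin, the holomorphic extensions of $Y$, $\log u$ and $\xi$ are obtained by solving \eqref{eq:Yu} in $G_\C$. Take $f\in i\pp_\sigma^\perp$, and replace $W$ by $iW$. Then $e^{-f}e^{\tau f}\in U$, so $Y\in i\pp$ and $\log u\in\kk$. Also $e^\xi=e^{W/2}e^Ye^{W/2}$ lies in $U$. Thus $\Phi=-|\xi|^2$ is real.

Put $\kappa=e^{-W}u\in\exp\kk$. For fixed $f$, the measure $j_\kk(W)dW$ is the Riemannian Haar measure $d\kappa$. The element $e^\xi$ is conjugate to $e^Ye^W=e^{-f}e^{\tau f}\kappa^{-1}$. By \eqref{eq:pair},
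\begin{equation}\label{eq:compact}
\cI_t^\vee(\Phi,\Psi)\equiv(2\pi t)^{p/2}\iint h_t^U\big(e^{-f}e^{\tau f}\kappa^{-1}\big)\Tr[\rho(\kappa)T]\,r(f)\,df\,d\kappa.
\end{equation}

\emph{Step 2: a change of variables.} Write
\[
\kappa=e^\eta e^ve^{-\tau\eta},\qquad g=e^fe^\eta,\qquad y=g^{-1}\tau(g)\in\cO,
\]
with $\eta\in\kk_\sigma^\perp$ and $v\in\kk_\sigma$. By \eqref{eq:data}, and because $h_t^U$ is a class function,
\begin{equation}\label{eq:integrand}
\Tr[\rho(\kappa)T]=\Tr\big[Te^{\rho(v)}\big],\qquad h_t^U\big(e^{-f}e^{\tau f}\kappa^{-1}\big)=h_t^U(ye^{-v}).
\end{equation}

Let $\mu(\eta)$ be the determinant of the orthogonal compression of $(1-e^{-\ad\eta})/\ad\eta$ to $\kk_\sigma^\perp$. Transposition shows that $\mu(-\eta)=\mu(\eta)$. Let
\[
D_\kk(v)=j_{\kk_\sigma}(v)\det(1-e^{\ad v}\tau)|_{\kk_\sigma^\perp}.
\]
We claim that
\begin{equation}\label{eq:jac}
d\kappa=D_\kk(v)\mu(\eta)\,d\eta\,dv,\qquad dy=D(0)\,r(f)\mu(\eta)\,df\,d\eta.
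\end{equation}

Dots denote variations. For the first identity, we have
\[
e^{-\eta}\dot\kappa\,e^{\tau\eta}e^{-v}=(1-e^{\ad v}\tau)\frac{1-e^{-\ad\eta}}{\ad\eta}\dot\eta+\frac{e^{\ad v}-1}{\ad v}\dot v.
\]
This map is block triangular for the splitting $\kk=\kk_\sigma^\perp\oplus\kk_\sigma$, and its determinant is $D_\kk(v)\mu(\eta)$.

For the second, we have $g\dot y\,\tau(g)^{-1}=(\tau-1)(\dot gg^{-1})$. So the density of $dy$ is $D(0)$ times the determinant of $(\zeta,\dot f,\dot\eta)\mapsto\zeta+\dot gg^{-1}$, where $\zeta\in\kv$. After composition with $e^{-\ad f}$, which has determinant one, this map becomes
\[
e^{-\ad f}\zeta+\frac{1-e^{-\ad f}}{\ad f}\dot f+\frac{e^{\ad\eta}-1}{\ad\eta}\dot\eta.
\]
For $\zeta\in\kk_\sigma$, we have $[f,\zeta]\in i\pp_\sigma^\perp$, and the shear $\dot f\mapsto\dot f+[f,\zeta]$ replaces $e^{-\ad f}\zeta$ by $\zeta$. The map is then block triangular for the splitting $\ku=\kk\oplus i\pp$. The $\kk$-block has determinant $\mu(-\eta)$. The $i\pp$-block is \eqref{eq:r}, with determinant $r(f)$. This proves \eqref{eq:jac}.

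Consequently
\begin{equation}\label{eq:measure}
r(f)\,df\,d\kappa=D(0)^{-1}D_\kk(v)\,dy\,dv.
\end{equation}

\emph{Step 3: integration over the class.} Take a cutoff of product form in the coordinates $(y,v)$. By \eqref{eq:compact}, \eqref{eq:integrand}, \eqref{eq:measure} and Proposition \ref{prop:average},
\begin{align*}
\cI_t^\vee(\Phi,\Psi)&\equiv(2\pi t)^{p/2}\int_{\kk_\sigma}D(0)^{-1/2}D_\kk(v)\,\Theta_t(e^v)\Tr\big[Te^{\rho(v)}\big]\,dv\\
&=(2\pi t)^{-q/2}\int_{\kk_\sigma}\frac{D_\kk(v)}{\big(D(0)D(v)\big)^{1/2}}\Tr\big[Te^{\rho(v)}\big]e^{-|v|^2/2t}\,dv.
\end{align*}
For $v\in\kk_\sigma$, we have
\[
D(v)=D_\kk(v)\,j_{\pp_\sigma}(v)\det(1-e^{\ad v}\tau)|_{\pp_\sigma^\perp}.
\]
Comparison with \eqref{eq:J}, where $a=0$, gives
\[
\frac{D_\kk(v)}{\big(D(0)D(v)\big)^{1/2}}=J(iv).
\]
The integrand is therefore $\Psi_0(iv)e^{\Phi_0(iv)/2t}$, and the last expression is $\cI_t^\vee(\Phi_0,\Psi_0)$. This proves the proposition, and with it Theorems \ref{thm:main} and \ref{thm:intro}.
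\end{proof}

\begin{thebibliography}{99}

\bibitem{Avr} I. G. Avramidi, \emph{Heat kernel on homogeneous bundles over symmetric spaces}, arXiv:math/0701489.

\bibitem{Bis} J.-M. Bismut, \emph{Hypoelliptic Laplacian and orbital integrals}, Ann. of Math. Stud. 177, Princeton University Press, 2011.

\bibitem{BS} J.-M. Bismut and S. Shen, \emph{Geometric orbital integrals and the center of the enveloping algebra}, arXiv:1910.11731.

\bibitem{CW} R. S. Cahn and J. A. Wolf, \emph{Zeta functions and their asymptotic expansions for compact symmetric spaces of rank one}, Comment. Math. Helv. 51 (1976), 1--21.

\bibitem{Dod} J. Dodziuk, \emph{Maximum principle for parabolic inequalities and the heat flow on open manifolds}, Indiana Univ. Math. J. 32 (1983), 703--716.

\bibitem{DK} J. J. Duistermaat and J. A. C. Kolk, \emph{Lie groups}, Springer, 2000.

\bibitem{Dun} G. V. Dunne, \emph{Borel summation and analytic continuation of the heat kernel on hyperbolic space}, arXiv:2109.03897.

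\bibitem{Ebe} P. B. Eberlein, \emph{Geometry of nonpositively curved manifolds}, University of Chicago Press, 1996.

\bibitem{FJ} M. Flensted-Jensen, \emph{Spherical functions on a real semisimple Lie group. A method of reduction to the complex case}, J. Funct. Anal. 30 (1978), 106--146.

\bibitem{Fre} I. B. Frenkel, \emph{Orbital theory for affine Lie algebras}, Invent. Math. 77 (1984), 301--352.

\bibitem{Gan} R. Gangolli, \emph{Asymptotic behavior of spectra of compact quotients of certain symmetric spaces}, Acta Math. 121 (1968), 151--192.

\bibitem{HSU} H. Hess, R. Schrader and D. A. Uhlenbrock, \emph{Domination of semigroups and generalization of Kato's inequality}, Duke Math. J. 44 (1977), 893--904.

\bibitem{Kna} A. W. Knapp, \emph{Lie groups beyond an introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{Kos} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961), 329--387.

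\bibitem{Li} Y. Li, \emph{Equivariant eta-invariants and symmetric spaces}, arXiv:2612.01658.

\bibitem{Liu} B. Liu, \emph{Hypoelliptic Laplacian and twisted trace formula}, Ann. Inst. Fourier 73 (2023), 1909--1985; arXiv:1910.11382.

\bibitem{Ma} X. Ma, \emph{Geometric hypoelliptic Laplacian and orbital integrals (after Bismut, Lebeau and Shen)}, S\'eminaire Bourbaki 2016--2017, Exp. 1130.

\bibitem{Pha} F. Pham, \emph{Vanishing homologies and the $n$ variable saddlepoint method}, Proc. Sympos. Pure Math. 40, Part 2 (1983), 319--333.

\bibitem{Shi} M. Shimada, \emph{The heat kernel on a complex semisimple Lie group and an integral presentation of the heat kernel on its split real form}, arXiv:2603.00370.

\bibitem{Wen} R. Wendt, \emph{Weyl's character formula for non-connected Lie groups and orbital theory for twisted affine Lie algebras}, arXiv:math/9909059.

\end{thebibliography}

\end{document}
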